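\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\aaa}{\mathbb A}
\newcommand{\zz}{\mathbb Z}
\newcommand{\qq}{\mathbb Q}
\newcommand{\pp}{\mathbb P}
\newcommand{\ff}{\mathbb F}
\newcommand{\gm}{\mathbb G_{\rm m}}
\newcommand{\laz}{\mathbb L}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}[1]{\operatorname{#1}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\SH}{\op{SH}}
\newcommand{\DM}{\op{DM}}
\newcommand{\MGL}{\op{MGL}}
\newcommand{\Spc}{\op{Spc}}
\newcommand{\Sing}{\op{Sing}}
\newcommand{\Ext}{\op{Ext}}
\newcommand{\Lm}{L_{\rm mot}}
\newcommand{\ck}{\mathcal K}
\newcommand{\cc}{\mathcal C}
\newcommand{\ce}{\mathcal E}
\newcommand{\cs}{\mathcal S}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\bG}{\mathbf G}
\newcommand{\bK}{\mathbf K}
\newcommand{\bM}{\mathbf M}
\newcommand{\bC}{\mathbf C}
\newcommand{\bF}{\mathbf F}
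\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[proposition]{Example}

\begin{document}

\title{The Balmer spectrum of the Morava-isotropic stable homotopy category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Du and Vishik proved that, over a flexible field, the zero ideal of the compact $K(p,m)$-isotropic stable homotopy category is prime, and expected it to be the only prime. We show that the Balmer spectrum of this category is that of the derived category of vector bundles on the stack of formal groups of height $m$. For finite $m$, it has one point if $p-1$ does not divide $m$, and exactly two points otherwise. For $m=\infty$ it is infinite. The second point gives a new family of points in the spectrum of the Morel-Voevodsky category over every field of characteristic zero. The key result is that isotropic cobordism of a smooth projective variety is concentrated in bidegrees $(2*,*)$. It also implies that the spectrum of isotropic Voevodsky motives is a single point at every prime.
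\end{abstract}

\maketitle

\section{Introduction}

The thick ideals of a rigid tensor triangulated category are classified by the space of its prime ideals, the Balmer spectrum \cite{Bal05}. For finite spectra in topology this space is known from the work of Hopkins and Smith \cite{HS}: besides the rational point, it has one point for each Morava K-theory $K(p,m)$, $1\leq m\leq\infty$.

For the Morel-Voevodsky category $\SH(k)$ over a field of characteristic zero, a large part of the spectrum was found by Du and Vishik \cite{DV}. They define a localisation $\SH_{(p,m)}(k/k)$ of $\SH(k)$ in which $K(p,m)$-anisotropic varieties and $v_m$-torsion objects vanish. They show that the zero ideal of its compact part is prime when $k$ is {\it flexible}, that is, purely transcendental of infinite degree over a subfield. For any $k$ and any extension $E/k$, with flexible closure $\wt E=E(t_1,t_2,\ldots)$, the kernel $\fa_{(p,m),E}$ of the {\it isotropic realisation}
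$$
\psi_{(p,m),E}:\SH^c(k)\to\SH^c_{(p,m)}(\wt E/\wt E)
$$
is therefore a point of $\Spc(\SH^c(k))$. These points are classified by $p$, $m$ and the class of $E$ under an equivalence relation $\stackrel{(p,m)}{\sim}$ \cite[Theorem 1.1]{DV}. Du and Vishik also record the expectation that the target has no other primes. The same expectation for the isotropic motivic category $\DM(k/k;\ff_p)$ of \cite{Iso} is stated in \cite{IN}.

The earlier results on these questions known to us concern $p=2$ and $m=\infty$. Vishik computed the isotropic motivic cohomology of the point \cite{Iso}, and Sparks \cite{Sp} deduced that the subcategories of isotropic Tate, Artin and Artin-Tate motives have one prime each. Tanania computed the isotropic $MBP$-homology of the point, and described the homotopy groups and the cellular modules of the completed isotropic sphere through the Steenrod algebra \cite{Ta1,Ta2}. His computation shows that $\eta$ is not nilpotent, from which one can already read off that the expectation fails for $(p,m)=(2,\infty)$. Kumallagov \cite{Ku} studied finite cellular objects before completion. In a complementary direction, Vishik proved that the isotropic points of $\Spc(\DM^c(k;\ff_2))$ are closed \cite{Sym}.

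We treat the whole category, for all $p$ and $m$. Let $\cc_{(p,m)}$ be the category of finitely generated graded Landweber-Novikov comodules over $(\laz/I(p,m))[v_m^{-1}]$, where $v_\infty=1$. These are the vector bundles on the stack of formal groups of height exactly $m$.

\begin{theorem}\label{Main}
Let $k$ be a field of characteristic zero.
\begin{itemize}
\item[$(1)$] If $k$ is flexible, there is a fully faithful tensor triangulated functor
$D^b(\cc_{(p,m)})\to\SH^c_{(p,m)}(k/k)$
which induces a homeomorphism of Balmer spectra. This spectrum is the space of all primes of $\SH^c(k)$ containing $\fa_{(p,m),k}$.
\item[$(2)$] For $m<\infty$, this spectrum has one point if $(p-1)\nmid m$, and two points if $(p-1)\mid m$. For $m=\infty$, it is infinite.
\item[$(3)$] Let $m<\infty$ be divisible by $p-1$, and let $\fb_{(p,m),E}$ be the preimage of the non-zero prime under $\psi_{(p,m),E}$. It strictly contains $\fa_{(p,m),E}$ and differs from all the points $\fa_{(q,n),F}$. Moreover, $\fb_{(p,m),E}=\fb_{(q,n),F}$ if and only if $p=q$, $m=n$ and $E/k\stackrel{(p,m)}{\sim}F/k$.
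\end{itemize}
\end{theorem}

Thus the expectation of \cite{DV} holds exactly when $m$ is finite and the Morava stabiliser group has no $p$-torsion. It never holds at the prime $2$. For $m=\infty$, part (1) identifies the spectrum with that of the derived category of finite comodules over the polynomial part of the dual Steenrod algebra; we do not list all of its points. For motives, the expectation is correct.

\begin{theorem}\label{DM}
If $k$ is flexible, then $\Spc(\DM^c(k/k;\ff_p))$ is a single point, for every prime $p$.
\end{theorem}

Both results rest on a purity statement, Theorem \ref{purity}: the isotropic $\MGL$-cohomology of a smooth projective variety vanishes outside the bidegrees $(2*,*)$. In those bidegrees it was computed by Vishik \cite{Vi}, who represented every numerically trivial class by an anisotropic generic complete intersection. We apply his construction to whole diagrams of smooth projective varieties. This reaches the other bidegrees because the cohomology represented by an $\MGL$-module can be recovered from its restriction to smooth projective varieties (Proposition \ref{density}).

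To pass from $\MGL$ to the sphere, we show that the isotropic Adams-Novikov spectral sequence converges without any completion. The cellular part of the category then becomes algebraic, by an argument in the style of \cite{GWX,BKWX,Ta2}. Finally, numerical duality shows that every thick ideal is generated by cellular objects.

Section \ref{s-prelim} fixes notation. Sections \ref{s-proj} and \ref{s-gen} contain the two geometric ingredients of purity, which is proved in Section \ref{s-pure}. Section \ref{s-AN} deals with convergence, and Section \ref{s-comod} with cellular objects. In Section \ref{s-main} we prove parts (1) and (2) of Theorem \ref{Main}, together with Theorem \ref{DM}. Part (3) is proved in Section \ref{s-ext}.

\section{Isotropic categories and isotropic cobordism}\label{s-prelim}

All fields have characteristic zero, and $k$ is flexible until Section \ref{s-ext}. Any finite collection of varieties, morphisms and bundles over $k$ is then defined over a subfield $k_1$ over which $k$ is purely transcendental of infinite degree.

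Fix $p$ and $m$. Put $J=I(p,m)=(p,v_1,\ldots,v_{m-1})\subset\laz$ and $\Lambda=(\laz/J)[v_m^{-1}]$. A {\it comodule} is a comodule over $(\laz,MU_*MU)$, graded by dimension. By Landweber \cite{La}, the primitive elements of $\laz/J$ form the ring $\ff_p[v_m]$. So the domain $\Lambda$ has no invariant ideals except $0$ and $\Lambda$.

We write $\Omega^*=\MGL^{2*,*}$ for algebraic cobordism \cite{LM,Le}. For a smooth projective $X$, the image of $\Omega_*(X)\to\laz$ is an invariant ideal. Hence $X$ is $K(p,m)$-anisotropic if and only if this image lies in $J$; we then call $X$ {\it anisotropic}. Push-forwards from anisotropic varieties are {\it anisotropic classes}. They form an ideal stable under pull-backs and push-forwards \cite[Proposition 2.6]{Vi} and, by Riemann-Roch, under Landweber-Novikov operations. The ideal contains $p$, as $k$ has extensions of degree $p$. Let $N^*(X)$ be the quotient of $\Omega^*(X)$ by this ideal.

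Let $\mathsf S$ be the category of smooth quasi-projective $k$-schemes, and $\mathsf P\subset\mathsf S$ that of the projective ones. Presheaves of spaces or spectra are taken in the $\infty$-categorical sense. For $A\in\SH(k)$, put $A\{b\}=\Sigma^{2b,b}A$, and let $A(S)$ be the spectrum of maps from $S_+$ to $A$.

Let $\Upsilon$ be the cone of $\check C(Q)_+\to S^0$, where $Q$ is the disjoint union of all anisotropic varieties. As a pointed presheaf, it has the value $*$ on schemes which map to $Q$ and the value $S^0$ on the others. In $\SH(k)$ it is an idempotent algebra, whose modules form the category $\widehat{\SH}_{(p,m)}(k/k)$. Put $R=\MGL\wedge\Upsilon$. By \cite[Definition 3.1]{DV}, the category
$$
\ck=\SH^c_{(p,m)}(k/k)
$$
is the idempotent completion of the quotient of $\widehat{\SH}{}^c_{(p,m)}(k/k)$ by those $U$ for which $v_m$ is nilpotent on $\MGL\wedge U$.

\begin{theorem}[{\cite[Theorem 1.4]{Vi}, \cite[Lemma 4.2, Proposition 4.3]{DV}}]\label{num}
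For $X\in\mathsf P$, the spectrum $R\{b\}(X)$ is connective, with $\pi_0=N^b(X)$. We have $N^*(\op{Spec}k)=\laz/J$, and the intersection pairing $N^*(X)\times N^*(X)\to\laz/J$ has zero kernel.
\end{theorem}

Put $\Sing F=|F(-\times\Delta^\bullet)|$, and let $\Lm$ be the motivic localisation of presheaves of spaces. It preserves finite products and the fibres of maps to motivically local targets \cite[Proposition 3.15]{Ho2}. The map $F\to\Lm F$ is surjective on Nisnevich sheaves of components \cite{MV}. Smooth projective rational varieties are $\aaa^1$-connected \cite[Section 2.3]{AM}. We use the six operations and Morel's connectivity theorem freely.

\begin{lemma}\label{sieve}
Let $W\in\mathsf S$, let $i:Z\to W$ be a closed embedding with complement $W^\circ$, and let $\cs\subset W$ be a subpresheaf. Suppose that a class $W/W^\circ\to A$, viewed as a morphism $i_*\one\to A_W$ in $\SH(W)$, factors through an object $D$ such that $g^*D=0$ for all sections $g:S\to W$ of $\cs$. Then the class vanishes on $\cs/(\cs\cap W^\circ)$.
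\end{lemma}

\begin{proof}
The spectrum of maps from $\cs/(\cs\cap W^\circ)$ to $A$ is the limit, over the sections $g$, of $\op{map}(g^*i_*\one,A_S)$. Our class comes from $\lim_g\op{map}(g^*i_*\one,g^*D)=0$.
\end{proof}

\section{Restriction to projective varieties}\label{s-proj}

Let $\lambda$ be the left Kan extension of presheaves from $\mathsf P$ to $\mathsf S$. By resolution of singularities,
$$
(\lambda F)(S)=\op{colim}_{\bar S}F(\bar S)
$$
is a filtered colimit over the smooth projective compactifications of $S$. So $\lambda$ preserves colimits, finite limits and representable presheaves, and commutes with $\Omega^\infty$ and with group completion.

\begin{proposition}\label{density}
Let $M$ be an $\MGL$-module and $M^\natural=\lambda(M|_{\mathsf P})$. Then $\Sing M^\natural\to M$ is an equivalence of presheaves of spectra on $\mathsf S$.
\end{proposition}

\begin{proof}
For a presheaf of spectra $F$, define
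$$
TF(S)=\op{Cone}\Big(\op{Fib}\big(F(S\times\aaa^1)\xrightarrow{0^*}F(S)\big)\xrightarrow{1^*}F(S)\Big).
$$
The functor $T$ commutes with $\Sing$, and $F\to TF$ is an equivalence for homotopy invariant $F$. Hence $F\to T^\infty F=\op{colim}T^nF$ becomes an equivalence after $\Sing$. It suffices to prove that $T^\infty M^\natural(S)\to T^\infty M(S)\simeq M(S)$ is an equivalence.

The spectrum $T^nF(S)$ is formed by finitely many fibres and cones from the $F(S\times\sigma)$, where $\sigma$ runs over the faces of the cube $\aaa^n$. Call a smooth projective compactification $W$ of $S\times\aaa^n$ {\it good} if its boundary, together with the closures of the facets, is a strict normal crossing divisor. Good compactifications are cofinal, by resolution of singularities in the form of \cite{Sz}. The closures $W_\sigma$ of $S\times\sigma$ in them are smooth. They are cofinal among the compactifications of $S\times\sigma$, because $\aaa^n$ retracts onto $\sigma$.

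For a proper $q:V\to W$, let $h(V)=q_*\one$ in the category of $\MGL$-modules over $W$. Then $h$ takes fibre products to tensor products, and $\Gamma(W,h(V)\otimes M)=M(V)$ for smooth $V$. Therefore
$$
T^nM^\natural(S)=\op{colim}_W\Gamma(W,C_W\otimes M),
$$
where $C_W$ is formed from the $h(W_\sigma)$ by the same fibres and cones. We will factor each map $\Gamma(W,C_W\otimes M)\to T^\infty M^\natural(S)$ through a spectrum which maps to $M(S)$ by an equivalence. This gives both injectivity and surjectivity on homotopy groups.

Let $D_1,\ldots,D_r$ be the boundary components of $W$, and $V_i$ the blow-up of $W\times\pp^1$ along $D_i\times0$. The strict transforms of $W\times0$ and $W\times1$ are sections $s_0,s_1$ of $V_i\to W$. Put
$$
K_i=\op{Cone}\Big(\op{Fib}\big(h(V_i)\xrightarrow{s_0^*}\one\big)\xrightarrow{s_1^*}\one\Big),
\qquad
L_i=\op{Cone}\big(h(D_i)\{-1\}\to\one\big),
$$
the last arrow being the Gysin map. The strict transform of $D_i\times\pp^1$ is isomorphic to $D_i\times\pp^1$, misses $s_0$, and meets $s_1$ transversally in $D_i$. So the composite
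$$
h(D_i)\{-1\}\to h(D_i\times\pp^1)\{-1\}\to h(V_i)
$$
is killed by $s_0^*$, and $s_1^*$ takes it to the Gysin map. Thus $\one\to K_i$ factors through $\one\to L_i$. Put $K=\bigotimes K_i$ and $L=\bigotimes L_i$.

The fibre product of the $V_i$ over $W$ is a compactification of $S\times\aaa^{n+r}$. The closures of the faces in it are fibre products of some $W_\sigma$ with some of the $V_i$, embedded by means of $s_0,s_1$. They are all smooth, by the normal crossing condition. We obtain a factorisation
$$
\Gamma(W,C_W\otimes M)\to\Gamma(W,C_W\otimes L\otimes M)\to\Gamma(W,C_W\otimes K\otimes M)\to T^{n+r}M^\natural(S).
$$
The boundary meets $W_\sigma$ in a strict normal crossing divisor, so the Gysin sequences show that the restriction $\Gamma(W_\sigma,L\otimes M)\to M(S\times\sigma)$ is an equivalence. Restriction to $S\times\aaa^n$ therefore identifies the second term with $T^nM(S)$. Its map to $T^{n+r}M(S)$ factors through this restriction, and is the canonical equivalence.
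\end{proof}

\section{Generic sections}\label{s-gen}

The next lemma is a form of the construction in \cite[Section 4]{Vi}. What we need from it is that a single bundle works after every base change; compare the use of the construction over field extensions in \cite{BP}. We write $e$ for the top Chern class in $\Omega^*$.

\begin{lemma}\label{Euler}
Let $y:Y\to G$ be a morphism of equidimensional smooth projective varieties and $u=y_*(1)$. Let $\mathfrak u\subset\Omega^*(G)$ be the ideal generated by $p$ and by the images of $u$ under all Landweber-Novikov operations, including the identity. There are $\pi:W\to G$ in $\mathsf P$ and a globally generated bundle $\ce$ on $W$ such that
$$
e(\ce)\in\pi^*\mathfrak u\cdot\Omega^*(W)\qquad\text{and}\qquad\pi_*e(\ce)\equiv u\pmod p.
$$
\end{lemma}

\begin{proof}
For large $a$, the $p^a$-th power of a line bundle has $c_1\equiv0$ modulo $p$. So twisting by such a power does not change Chern classes modulo $p$. Choose a very ample $A$ on $Y$ of this form, and use it to embed $Y$ into $G\times\pp^l$, with normal bundle $\nu_1$. For large $s$, the bundle $\nu_1\otimes A^s$ is the pull-back of the tautological quotient bundle $\gamma$ on a Grassmannian $Gr$. Put $P=\pp^l\times Gr$. The normal bundle $\nu$ of $Y\subset G\times P$ has the same class in $K_0(Y)$ as the restriction of $\ce_0=\gamma(-s)\oplus T_{Gr}$.

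As $P$ is cellular, the class $v=[Y]\in\Omega^*(G\times P)$ has K\"unneth components of the form $y_*(z|_Y)$, with $z\in\Omega^*(P)$. Modulo $p$, each $z|_Y$ is a polynomial over $\Omega^*(G)$ in the Chern classes of $y^*T_G-T_Y$. The push-forwards of such polynomials lie in $\mathfrak u$, by the definition of the operations. So $v\in\mathfrak u\cdot\Omega^*(G\times P)$.

Let $W$ be the blow-up of $G\times P\times\pp^1$ along $Y\times0$, with exceptional divisor $j:D=\pp(\nu\oplus\mathcal O)\to W$. Put $\ce=\ce_0(-D)\oplus\mathcal O(D)$. Then $e(\ce)=j_*e(\nu(1))$ is the class of $Y=\pp(\mathcal O)\subset D$. This is the fibre over $0$ of the strict transform of $Y\times\pp^1$. Its class equals that of the fibre over $1$, which is the pull-back of $v\times[1]$. Both required properties follow. Finally, twist $\ce$ as above to make it globally generated.
\end{proof}

\begin{proposition}\label{uniform}
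Let $G\in\mathsf S$ and $u\in\Omega^b(G)$. Let $f_j:X_j\to G$ be finitely many morphisms with $X_j\in\mathsf P$ and $f_j^*u=0$ in $N^b(X_j)$. Let $\cs\subset G$ be the subpresheaf of maps which factor through some $f_j$. Then $u$ vanishes in $R^{2b,b}(\cs)$.
\end{proposition}

\begin{proof}
We may treat the components of $G$ separately, and extend $u$ to a compactification. So let $G$ be connected and projective. As $p=0$ in $R$, we may assume $u=y_*(1)$. Take $W$ and $\ce$ from Lemma \ref{Euler}, and define all the data over $k_1$ as in Section \ref{s-prelim}. Let $s_1,\ldots,s_l$ be generating sections of $\ce$ over $k_1$, and let $t_1,\ldots,t_l$ be among the variables of $k/k_1$. The zero locus $Z\subset W$ of $\sum t_is_i$ is smooth of the expected codimension, so $q:Z\to G$ represents $u$ modulo $p$.

We claim that every smooth projective variety mapping to $Z_j=Z\times_GX_j$ is anisotropic. Let $T$ be the model of $W\times_GX_j$ over $k_1$; it may be singular. The universal zero locus in $T\times\aaa^l$ is a vector bundle over $T$. We get $Z_j$ from it by passing to the generic fibre over $\aaa^l$ and adjoining further variables. By homotopy invariance and localisation, $\Omega_*(T)\to\Omega_*(Z_j)$ is surjective. So the image of $\Omega_*(Z_j)\to\laz$ is generated by the degrees of $e(\ce)$ on varieties $T'_k$, where $T'$ is smooth projective over $k_1$ and maps to $T$. The ideal $f_j^*\mathfrak u$ consists of anisotropic classes. Hence $e(\ce)$ is anisotropic on $T'_k$, and its degree lies in $J$. This proves the claim.

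By resolution of singularities, $Z_j$ has a finite stratification whose strata map to anisotropic varieties. By localisation, $\Upsilon$ vanishes in $\SH(Z_j)$. Now the class of $Z$ is a composite $\one_G\to q_*R_Z\to R_G\{b\}$, and $f_j^*q_*R_Z=0$ by proper base change. Apply Lemma \ref{sieve}, with $W^\circ$ empty.
\end{proof}

We also need a version for sums of classes. Fix $b$ and a set of pairs $(G_\alpha,u_\alpha)$, with $G_\alpha\in\mathsf P$ and $u_\alpha\in\Omega^b(G_\alpha)$. Let $\bG$ be the coproduct of the presheaves $G_\alpha$ on $\mathsf P$, and
$$
\bM=\coprod_{r\geq0}(\bG^r)_{h\Sigma_r}
$$
the free $E_\infty$-monoid on it. The classes $u_\alpha$ define an additive map $\theta:\bM\to\Omega^\infty R\{b\}|_{\mathsf P}$. Let $\bK\subset\bM$ be the submonoid formed by the components which map to zero in $N^b$.

\begin{proposition}\label{sums}
The spectrum $\Sigma^\infty_+\lambda\bK\in\SH(k)$ is a filtered colimit of spectra on each of which $\theta$ vanishes.
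\end{proposition}

\begin{proof}
Let $P_n$ be the $n$-fold join of $\Sigma_r$, so that $\op{colim}|P_n|=E\Sigma_r$. The presheaf $\lambda\bK$ is a filtered colimit of finite coproducts of presheaves $(\cs\times|P_n|)_{h\Sigma_r}$. Here $\cs\subset\lambda\bG^r$ is $\Sigma_r$-stable and is generated by finitely many sections $X_j\to\bG^r$, with $X_j\in\mathsf P$, on which the sum of the classes is zero in $N^b$. Let $(G,u)$ be the disjoint union of the finitely many pairs involved.

Consider the projective space whose coordinates are indexed by the vertices of $P_n$, and let $U$ be the open set where $\Sigma_r$ acts freely. A simplex $\sigma$ of $P_n$ is disjoint from its non-trivial translates. So the coordinate subspace $\pp^\sigma$ lies in $U$. It contains the affine simplex $\Delta^\sigma$, on which the sum of the coordinates is $1$. The presheaf $A=\op{hocolim}_\sigma\Delta^\sigma$ maps equivariantly to $U$, and to $|P_n|$ by an $\aaa^1$-equivalence.

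Let $G'=(G^r\times U)/\Sigma_r$. For $r>0$, let $u'\in\Omega^b(G')$ be the transfer of $pr_1^*u$ along the \'etale covering $(G^r\times U)/\Sigma_{r-1}\to G'$. The pull-back of $u'$ to $G^r\times U$ is $\sum pr_i^*u$. By Proposition \ref{uniform}, the class $u'$ vanishes in the $R$-cohomology of the subpresheaf generated by the maps $X_j\times\pp^\sigma\to G'$. The map $(\cs\times A)_{h\Sigma_r}\to G'$ lands in this subpresheaf.

It remains to see that this map pulls $u'$ back to $\theta$. The covering pulls back to $(\cs\times A)_{h\Sigma_{r-1}}\to(\cs\times A)_{h\Sigma_r}$, which is induced from $B\Sigma_{r-1}\to B\Sigma_r$. Finite \'etale transfers commute coherently with base change and restrict to the $E_\infty$-addition on split coverings; see \cite{EHKSY}. So the pull-back is the $E_\infty$-sum of the classes $pr_i^*u$, which is $\theta$.
\end{proof}

\section{Purity of isotropic cobordism}\label{s-pure}

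\begin{theorem}\label{purity}
For every smooth projective $X$ over a flexible field, $R^{a,c}(X)=0$ whenever $a\neq2c$.
\end{theorem}

Let $R\to H$ be the $0$-truncation for the $t$-structure on $\MGL$-modules generated by the $\MGL\wedge X_+\{c\}$, with $X\in\mathsf P$ and $c\in\zz$ (cf.\ \cite{BKWX}). The mapping spectra between these generators are connective. Hence $H\{c\}|_{\mathsf P}$ is the discrete presheaf $N^c$.

Fix $b>0$. In the construction of $\bG$, $\bM$ and $\bK$, take all pairs $(G_\alpha,u_\alpha)$ with $G_\alpha$ {\it rational}. Let $\mathbb S[\bG]$ be the sectionwise suspension spectrum of $\bG_+$, and $\bC=\mathbb S[\bG]\wedge\Upsilon$. Thus $\bC$ is zero on anisotropic varieties and agrees with $\mathbb S[\bG]$ on the others. The $u_\alpha$ define $\theta:\bC\to R\{b\}|_{\mathsf P}$. Let $\bF$ be the fibre of the composite $\bC\to N^b$.

\begin{lemma}\label{fibre}
The sequence $\Lm\lambda\Omega^\infty\bF\to\Lm\lambda\Omega^\infty\bC\to\Omega^\infty H\{b\}$ is a fibre sequence.
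\end{lemma}

\begin{proof}
Let $S$ be the henselisation of a smooth variety at a point. We first show that $\pi_0\lambda\bC\to\lambda N^b$ is surjective on $S\times\Delta^n$. As $b>0$, we have $\Omega^b(S\times\Delta^n)=\Omega^b(S)=0$. So an element of the target is represented by a cobordism class on a compactification $W$ of $S'\times\Delta^n$, where $S'$ is an \'etale neighbourhood, which vanishes on $S'\times\Delta^n$. We may take the boundary to have strict normal crossings. The class is then a sum of push-forwards $\iota_*v$ from smooth divisors $\iota:D\to W$.

Embed $W$ into $\pp^l$, and let $G$ be the blow-up of $\pp^l$ along $D$. The embedding lifts to $W\to G$, and the exceptional divisor pulls back to $D$ transversally. Pull $v$ back to the exceptional divisor and push it forward to $G$. This gives a class on a rational variety which restricts to $\iota_*v$, and proves the surjectivity.

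Thus both $\lambda\bF$ and $\lambda\bC$ are connective on $S\times\Delta^n$. Since $\Omega^\infty$ commutes with geometric realisations of connective spectra, it commutes with $\Sing$ on the stalks of these two presheaves. By Proposition \ref{density}, $\Sing\lambda N^b=H\{b\}$. So
$$
\Sing\lambda\Omega^\infty\bF\to\Sing\lambda\Omega^\infty\bC\to\Omega^\infty H\{b\}
$$
is a fibre sequence on Nisnevich stalks. Its base is motivically local, and $\Lm$ preserves such fibres.
\end{proof}

\begin{lemma}\label{phantom}
For compact $U\in\SH(k)$, every composite $U\to\Sigma^\infty_+\lambda\Omega^\infty\bF\xrightarrow{\theta}R\{b\}$ is zero.
\end{lemma}

\begin{proof}
We have $\bM^{gp}=\Omega^\infty\mathbb S[\bG]$. The submonoid $\bK$ is a union of components and contains $p\bM$, so it is cofinal. Hence $\bK^{gp}$ is the kernel of $\bM^{gp}\to N^b$. So $\bK^{gp}\to\Omega^\infty\bF$ is an equivalence on isotropic varieties, and becomes an equivalence after $(-)_+\wedge\Upsilon$. As $R$ is a $\Upsilon$-module, it suffices to consider maps $U\to\Sigma^\infty_+\lambda\bK^{gp}\wedge\Upsilon$.

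Put $\Pi=\pi_0\bK(\op{Spec}k)$ and $\bK'=\bK[\Pi^{-1}]$. We claim that $\Lm\lambda\bK'$ is grouplike. A section $f$ of $\lambda\bK$ is a finite family of maps to varieties $G_{\alpha_j}$, and $pf$ lies in the image of
$$
\textstyle\prod_jG_{\alpha_j}\to\lambda\bK,\qquad(g_j)\mapsto p\sum_jg_j.
$$
The source is $\aaa^1$-connected and has a rational point. So $pf$ is locally equal to an element of $\Pi$ in $\pi_0\Lm\lambda\bK$. This proves the claim.

It follows that $\lambda\bK'\to\lambda\bK^{gp}$ is a motivic equivalence: the localisations of both are grouplike, and they have the same maps to grouplike motivic $E_\infty$-monoids. Therefore $\Sigma^\infty_+\lambda\bK^{gp}$ is the localisation of the ring spectrum $\Sigma^\infty_+\lambda\bK$ at $\Pi$. After a translation by some $a\in\Pi$, our map from $U$ thus lifts to $\Sigma^\infty_+\lambda\bK\wedge\Upsilon$. The translation does not affect the composite with $\theta$, since $\theta$ is additive and $\theta(a)=0$. Now use Proposition \ref{sums} and the compactness of $U$.
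\end{proof}

Recall that $\MGL$ is a filtered colimit of Thom spectra $Gr^\xi$ of virtual bundles on Grassmannians. We remove the twist $\xi$ by splitting it into line bundles, an idea used in topology by Ray \cite{Ray}.

\begin{lemma}\label{Thom}
Each map $Gr^\xi\to\MGL$ factors through $G_+\{-c\}$, for some smooth projective rational $G$ and some integer $c$.
\end{lemma}

\begin{proof}
Let $Fl\to Gr$ be the projection from the variety of complete flags. Its push-forward is surjective on $\Omega_*$. By Atiyah duality, our map factors through the collapse $Gr^\xi\to Fl^\zeta$, where $\zeta=\xi-T_{Fl/Gr}$.

The group $K_0(Fl)$ is generated by monomials in the tautological line bundles, and the sum of all permutations of a monomial is a trivial class. Hence $\zeta=[L_1]+\ldots+[L_n]-c$ for some line bundles $L_j$. Their motivic classifying maps give a map
$$
Fl^\zeta\to Fl_+\wedge(\pp^l)^{\wedge n}\{-c\},
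$$
which is surjective on $\MGL$-cohomology by the Thom isomorphism. Its target is a retract of $G_+\{-c\}$, for $G=Fl\times(\pp^l)^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{purity}]
By Theorem \ref{num}, we need only consider $x:\Sigma^iX_+\{d\}\to R$ with $i>0$. By compactness and Lemma \ref{Thom}, it factors through $u\wedge\Upsilon:G_+\{-c\}\wedge\Upsilon\to R$. For large $n$, the first factor is represented by a map of pointed motivic spaces
$$
Z=S^i\wedge X_+\wedge(\pp^1)^{\wedge(d+c+n)}\longrightarrow G_+\wedge(\pp^1)^{\wedge n}\wedge\Upsilon.
$$
Take $b=c+n>0$. The sectionwise suspension spectrum of $G_+\wedge(\pp^1)^{\wedge n}$ is a retract of $\mathbb S[G\times(\pp^1)^n]$, and $G\times(\pp^1)^n$ is rational. So $x:Z\to\Omega^\infty R\{b\}$ factors through $\Lm\lambda\Omega^\infty\bC$. Its composite to $\Omega^\infty H\{b\}$ is null, since $i>0$. By Lemma \ref{fibre}, $x$ factors through $\Lm\lambda\Omega^\infty\bF$. By Lemma \ref{phantom}, $x=0$.
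\end{proof}

\section{Symbols and the Adams-Novikov spectral sequence}\label{s-AN}

Flexible fields have infinite cohomological dimension, so the convergence theorems which assume it to be finite do not apply. However, long symbols still vanish isotropically. As in Levine's work on the slice tower \cite{Sl}, this is what matters. A unit $a$ on a scheme $Y$ defines a class $[a]\in\Upsilon^{1,1}(Y)$, with $[1]=0$ and $[aa']=[a]+[a']+\eta[a][a']$.

\begin{lemma}\label{symbols}
For each $d$ there is $n_d$ such that any product of $n_d$ classes $[a]$ vanishes in $\Upsilon^{*,*}(Y)$, for every reduced $k$-scheme $Y$ of finite type and dimension at most $d$.
\end{lemma}

\begin{proof}
By localisation, the product of a class vanishing on an open set and a class vanishing on its complement is zero. By induction on $d$ and continuity, it suffices to treat a finitely generated field $F/k$ of transcendence degree at most $d$.

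Let $L/k$ be a finitely generated field, and let $c\in L$ not be a $p$-th power. We claim that
\begin{equation}\label{root}
\beta\in\Upsilon^{*,*}(L),\quad\beta_{L(\sqrt[p]{c})}=0\quad\Longrightarrow\quad[-c]\cdot\beta=0.
\end{equation}
Indeed, $\phi=x^p-c(1-x)^p$ defines a closed point of $\aaa^1_L$ with residue field $L(\sqrt[p]c)$. The residue of $[\phi]\beta$ at this point is zero, so the class extends to $\aaa^1_L$. Its values $[-c]\beta$ at $0$ and $[1]\beta=0$ at $1$ must agree.

Let $a_1,\ldots,a_r\in F^\times$. Write $k=k_1(t_1,\ldots,t_r)$ and $F=k_1(V)(t_1,\ldots,t_r)$, where $V$ is a smooth $k_1$-variety of dimension at most $d$ on which the $a_i$ are units. Extensions of $k$ of degree $p$ are anisotropic. So (\ref{root}) with $\beta=1$ gives $[t_i]=0$, and hence $[t_ia_i]=[a_i]$. Let $X$ be a smooth compactification of
$$
X^\circ=\{z_i^p=-t_ia_i,\ 1\leq i\leq r\}\subset V_k\times\gm^r.
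$$
If $X$ is anisotropic, then $1=0$ in $\Upsilon^{*,*}(k(X))$, and $r$ applications of (\ref{root}) give $[a_1]\cdots[a_r]=0$ over $F$. We show that this holds when $r$ is large in terms of $d$.

Let $x\in X^\circ$ be a closed point, with image $y\in V$. Extend the lexicographic valuation of $k/k_1$, which has value group $\zz^r$, to $k(x)$. Let $\Gamma\supset\zz^r$ be the new value group; it is free of rank $r$. The values of $k_1(y)$ form a subgroup $\Gamma_1$ of rank at most $d$. The equations show that $\zz^r\subset p\Gamma+\Gamma_1$. So $p^{r-d}$ divides $[\Gamma:\zz^r]$. This holds for every extension of the valuation, and there is no defect in residue characteristic zero. Hence $p^{r-d}$ divides $[k(x):k]$.

Zero-cycles on $X$ can be moved into $X^\circ$. So all Chern numbers of smooth projective varieties mapping to $X$ are divisible by $p^{r-d}$. In dimensions up to $d$, Chern numbers embed $\laz$ into a lattice as a subgroup of finite index. For large $r$, the classes of such varieties of dimension at most $d$ therefore lie in $p\laz\subset J$. These varieties generate $\Omega_*(X)$ over $\laz$ \cite{LM}, so $X$ is anisotropic.
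\end{proof}

A spectrum is {\it very effective} if it lies in the closure of the $V_+$, $V\in\mathsf S$, under colimits and extensions.

\begin{proposition}\label{line}
For each $j$ there is $n(j)$ such that $\pi_i\big((A\wedge\Upsilon\wedge\gm^{\wedge n})(\op{Spec}k)\big)=0$ for all $i\leq j$, all $n\geq n(j)$ and all very effective $A$.
\end{proposition}

\begin{proof}
We may assume that $A=V_+$ and, by connectivity, that $i\geq0$. Let $n\geq n_{j+1}$. Represent $S^1\wedge V_+\wedge\Upsilon$ by its standard simplicial model $B_\bullet$, whose terms are disjoint unions of smooth schemes with an added base point. Put $W_l=\gm^n\times\aaa^l$ and $W_l^\circ=\gm^n\times(\aaa^l\setminus0)$. By the theorem of Garkusha and Panin \cite[Section 10]{GP}, the connected simplicial set
$$
[s]\mapsto\op{colim}_l\op{Hom}\big(\Delta^s_+\wedge(\pp^1)^{\wedge l},\,B_s\wedge W_l/W_l^\circ\big)
$$
computes the sections over $k$ of $\Omega^\infty\Sigma^\infty_{\pp^1}(B_\bullet\wedge(\gm^n)_+)$. Here $\op{Hom}$ is taken in pointed Nisnevich sheaves. By Voevodsky's lemma \cite[Section 3]{GP}, its elements are framed correspondences, whose supports are finite over $\Delta^s$.

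Since $\gm^{\wedge n}$ is a stable retract of $(\gm^n)_+$, an element of our group lifts to $\pi_{i+1}$ of this simplicial set. The lift is carried by finitely many simplices of dimension at most $j+1$, all of one level $l$. The closure $Y\subset\gm^n$ of the images of their supports has dimension at most $j+1$. Let $\cs\subset W_l$ be the subsheaf of maps which avoid $(\gm^n\setminus Y)\times0$. Then our element factors through $B_\bullet\wedge(\cs/W_l^\circ)\{-l\}$.

It remains to show that $\cs/W_l^\circ\to\Upsilon\wedge\gm^{\wedge n}\{l\}$ is null. This map is the restriction of the product of the Thom class of $\aaa^l$ with the symbol $[a_1]\cdots[a_n]$ of the coordinates. The symbol vanishes on $Y$ by Lemma \ref{symbols}, so it factors through an extension by zero from $\gm^n\setminus Y$. The product therefore factors through an object of $\SH(W_l)$ which is extended by zero from $(\gm^n\setminus Y)\times0$. Apply Lemma \ref{sieve}.
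\end{proof}

For a $\Upsilon$-module $U$, consider the comodules $R_t(U)=\bigoplus_b[\Sigma^t\one\{b\},\MGL\wedge U]$.

\begin{corollary}\label{ANSS}
Let $U$ be a compact $\Upsilon$-module. Then $R_t(U)=0$ for almost all $t$, and there is a strongly convergent spectral sequence
$$
E_2^{s,t}=\Ext^s(\laz,R_t(U))\Longrightarrow\textstyle\bigoplus_b[\Sigma^{t-s}\one\{b\},U],
\qquad d_r:E_r^{s,t}\to E_r^{s+r,t+r-1}.
$$
In particular, $\bigoplus_b\pi_{2b-s,b}\Upsilon=\Ext^s(\laz,\laz/J)$.
\end{corollary}

\begin{proof}
Compact objects form the thick subcategory generated by the $X_+\{b\}\wedge\Upsilon$, with $X\in\mathsf P$. So the first claim follows from Theorem \ref{purity} and duality. The spectral sequence is that of the Adams tower $I^{\wedge n}\wedge U$, where $I$ is the fibre of $\one\to\MGL$. The Schubert cells show that $I$ is built from spheres $S^{2i-1,i}$ with $i\geq1$, so it is $\gm\wedge A$ with $A$ very effective. By Proposition \ref{line}, $[\Sigma^j\one\{b\},I^{\wedge n}\wedge U]=0$ for given $j,b$ and all large $n$.
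\end{proof}

\section{Landweber-Novikov comodules}\label{s-comod}

Write $\cc=\cc_{(p,m)}$. The {\it rank} of a $\Lambda$-module is its dimension over the field of fractions.

\begin{lemma}\label{filt}
A $\Lambda$-comodule of finite rank is a finite extension of twists of $\Lambda$. In particular, it is free over $\Lambda$, and $\cc$ is a rigid abelian category.
\end{lemma}

\begin{proof}
A non-zero comodule contains a non-zero subcomodule finitely generated over $\laz$. An element of lowest degree in the latter is primitive. It generates a twist of $\Lambda$, since its annihilator is invariant. Pass to the quotient and use induction on the rank.
\end{proof}

\begin{proposition}\label{homology}
The functors $h_t(U)=R_t(U)[v_m^{-1}]$ define a homological functor $\ck\to\cc$. For $U\in\ck$, the pairings $h_t(U)\otimes h_{-t}(U^\vee)\to\Lambda$ are perfect, and there is a convergent spectral sequence with finitely many rows
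\begin{equation}\label{ss}
\Ext^s(\Lambda,h_t(U))\Longrightarrow\textstyle\bigoplus_b\op{Hom}_\ck(\Sigma^{t-s}\one\{b\},U).
\end{equation}
\end{proposition}

\begin{proof}
By Corollary \ref{ANSS}, the primitive element $v_m$ lifts uniquely to an element $v$ of the homotopy of $\Upsilon$. Let $U$ be a compact $\Upsilon$-module such that $v_m$ is nilpotent on $\MGL\wedge U$. The spectral sequence for $U^\vee\wedge U$ has finitely many rows, each killed by a power of $v_m$. So $v$ is nilpotent on $U$. The converse is clear. By \cite[Theorems 2.15 and 3.6]{Bal10}, $\ck$ is thus obtained by inverting $v$ in the groups of morphisms and splitting idempotents. Hence $h_t$ is defined on $\ck$, and (\ref{ss}) is the localisation of Corollary \ref{ANSS}.

For $X\in\mathsf P$, the module $N^*(X)$ has finite rank. Indeed, finitely many classes are defined over a finitely generated field, so their intersection matrix can be computed in the finitely generated module $MU^*(X(\mathbb C))$. This bounds the ranks of all such matrices, and the pairing has zero kernel. By Lemma \ref{filt}, $h_0(X_+)$ and $h_0(X_+^\vee)$ belong to $\cc$. The pairing embeds one of them into the dual of the other. The cokernel is a comodule of rank zero, so it vanishes. By Theorem \ref{purity}, the other $h_t$ vanish on these objects. Both assertions now extend to the thick subcategory generated by the $X_+\{b\}$, which is $\ck$.
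\end{proof}

Let $\ck^{cell}\subset\ck$ be the thick subcategory generated by the $\one\{b\}$.

\begin{proposition}\label{cell}
There is a tensor triangulated equivalence $D^b(\cc)\simeq\ck^{cell}$, under which $h_*$ corresponds to homology.
\end{proposition}

\begin{proof}
On $\ck^{cell}$, the functor $h_*$ is monoidal, because its values are free over $\Lambda$. It is conservative by (\ref{ss}). Let $\ck^\heartsuit\subset\ck^{cell}$ consist of the objects with $h_t=0$ for $t\neq0$. For $U,V\in\ck^\heartsuit$, the spectral sequence for $U^\vee\otimes V$ gives
\begin{equation}\label{ext}
\op{Hom}_\ck(U,\Sigma^sV)=\Ext^s(h_0U,h_0V).
\end{equation}
So the mapping spaces in $\ck^\heartsuit$ are discrete, and $h_0:\ck^\heartsuit\to\cc$ is fully faithful. Its image is closed under extensions, by (\ref{ext}) for $s=1$. By Lemma \ref{filt}, it is a symmetric monoidal equivalence.

The inverse functor $\cc\to\ck^{cell}$ takes short exact sequences to cofibre sequences, by conservativity. It therefore extends to a symmetric monoidal exact functor on bounded complexes which kills the acyclic ones, and so to $D^b(\cc)$. For $s>0$, each element of (\ref{ext}) is killed by a monomorphism $h_0V\to M$ in $\cc$. This is because $\Ext^s(h_0U,-)$ commutes with filtered colimits, and each comodule is a union of objects of $\cc$. Thus (\ref{ext}) is the universal $\delta$-functor on $\cc$, and our functor is fully faithful. Its image is thick and contains the generators.
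\end{proof}

\begin{proposition}\label{split}
Every $U\in\ck$ splits as $U^{cell}\oplus U'$, where $U^{cell}\in\ck^{cell}$ and $h_*(U')=0$. There are no non-zero morphisms between $U'$ and cellular objects, in either direction.
\end{proposition}

\begin{proof}
Suppose $h_*(U)\neq0$, and let $t$ be maximal with $h_t(U)\neq0$. A non-zero primitive element of $h_t(U)$ survives in (\ref{ss}). It gives a map $\Sigma^t\one\{b\}\to U$ which is injective on $h_*$, so its cone has smaller total rank. By induction we get a triangle $U^{cell}\to U\to U'$ with $h_*(U')=0$. By Proposition \ref{homology}, $h_*(U'^\vee)=0$ too. Now (\ref{ss}) gives the vanishing of morphisms in both directions, and the triangle splits.
\end{proof}

\section{The Main theorem}\label{s-main}

Call an extension $L/k$ {\it neutral} if every anisotropic $k$-variety remains anisotropic over $L$. Purely transcendental extensions are neutral. For a neutral extension of flexible fields, base change induces a functor $\ck_k\to\ck_L$. It commutes with $h_*$ on cellular objects, and hence with the equivalences of Proposition \ref{cell}.

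\begin{proof}[Proof of Theorem \ref{Main}(1)]
The functor is that of Proposition \ref{cell}. For $U\in\ck$, put $V=(U\otimes U^\vee)^{cell}$. It lies in the thick ideal $\langle U\rangle$. The coevaluation $\one\to U\otimes U^\vee$ factors through $V$, so $U$ is a retract of $V\otimes U$. Thus $\langle U\rangle=\langle V\rangle$. It follows that $\Spc\ck\to\Spc\ck^{cell}$ is injective, and that each basic closed set is the preimage of a closed set. The map is surjective, as it is for any faithful tensor triangulated functor between rigid categories \cite[Theorem 1.3]{Bal18}. So it is a homeomorphism.

The equality $\langle U\rangle=\langle V\rangle$ also shows that $\ck_k\to\ck_{\wt k}$ is conservative. Hence $\ck$ is the idempotent completion of $\SH^c(k)/\fa_{(p,m),k}$, which gives the last claim.
\end{proof}

We next construct non-zero primes of $D^b(\cc)$. The fibre of an object of $\cc$ at a formal group of height $m$ over a field $\ff$ is a representation of its automorphism group. We use the following subgroups $\Gamma$ of order $p$, each with an integer $h$ attached.
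\begin{itemize}
\item Let $m<\infty$. Take the Honda group over $\ff=\ff_{p^m}$. Its automorphism group is $\mathbb S_m=\mathcal O_D^\times$, where $D$ is the division algebra of invariant $1/m$ over $\qq_p$. This group has an element $\zeta$ of order $p$ exactly when $(p-1)\mid m$. In that case put $\Gamma=\langle\zeta\rangle$ and $h=m/(p-1)$. The endomorphism $\zeta-1$ has height $h$, so $\zeta(x)=x+cx^{p^h}+\ldots$ with $c\neq0$.
\item Let $m=\infty$. Take the additive group over $\ff=\ff_p$. For any $h\geq1$, let $\Gamma\cong\alpha_p$ consist of the automorphisms $x\mapsto x+\varepsilon x^{p^h}$ with $\varepsilon^p=0$.
\end{itemize}
A tensor product of non-projective $\Gamma$-modules is non-projective. So the kernel $\mathfrak q_h$ of the restriction from $D^b(\cc)$ to the stable module category of $\Gamma$ is prime. We detect it by the construction of Jeff Smith, cf.\ \cite[Section 8.3 and Appendix C]{Ra}.

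\begin{lemma}\label{test}
For each $t\geq1$ there is $Z_t\in\SH^c(\qq)$, depending only on $p$ and $t$, whose image in $\ck$ is cellular and non-zero for every $m$ and every flexible $k$. This image belongs to $\mathfrak q_h$ if and only if $h\leq t$.
\end{lemma}

\begin{proof}
Let $d=p^t+1$, and consider the partition $(p-1)(d-1,\ldots,1,0)$ of $n=(p-1)\binom d2$. Its hook lengths are prime to $p$, so its Young idempotent $\epsilon$ lies in $\zz_{(p)}[\Sigma_n]$. For a $d$-dimensional space $V$ in characteristic $p$, the module $\epsilon V^{\otimes n}$ is the Steinberg module of $SL(V)$. It is non-zero, and projective over both $SL_d(\ff_p)$ and the Frobenius kernel \cite{Hu}. Put
$$
Z_t=\epsilon\big((\pp^{p^t}_+)^{\wedge n}\wedge\one/p\big).
$$
Its image in $D^b(\cc)$ is $M\oplus\Sigma M$, where $M$ has fibre $\epsilon V^{\otimes n}$ and $V$ is dual to $\ff[x]/(x^{d})$. If $h>t$, then $\Gamma$ acts trivially on $V$, so $\epsilon V^{\otimes n}$ is not projective. If $h\leq t$, then $\Gamma$ embeds into $SL(V)$, and is either conjugate into $SL_d(\ff_p)$ or contained in the Frobenius kernel. So $\epsilon V^{\otimes n}$ is projective.
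\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(2)]
The zero ideal of $D^b(\cc)$ is prime, since the total rank of homology is multiplicative. By Lemma \ref{test}, the $\mathfrak q_h$ are non-zero, and for $m=\infty$ they are pairwise distinct. It remains to bound the number of points for $m<\infty$.

By Morava's theorem \cite{Mo}, extension of scalars to $\ff=\ff_{p^m}$ turns $\cc$ into the category $\op{rep}_\ff\mathbb S_m$ of finite-dimensional continuous representations. So $D^b(\cc)\to D^b(\op{rep}_\ff\mathbb S_m)$ is faithful, and is surjective on spectra. For a finite group $G$, we have $\Spc D^b(\op{rep}_\ff G)=\op{Spec}^hH^*(G,\ff)$, the space of homogeneous primes \cite[Proposition 8.5]{Bal10}. Passing to the limit over finite quotients \cite[Section 8]{Ga}, we get the same formula for $\mathbb S_m$.

By Quillen's theorem for compact $p$-adic analytic groups \cite[Section 13]{Qu}, a class in $H^*(\mathbb S_m,\ff)$ which vanishes on all elementary abelian $p$-subgroups is nilpotent. If $(p-1)\nmid m$, these subgroups are trivial, and there is one homogeneous prime.

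Let $(p-1)\mid m$. A non-trivial elementary abelian $p$-subgroup lies in a subfield of $D$, so it has order $p$. By Skolem-Noether, it is conjugate to $\langle\zeta\rangle$ in $D^\times$. The centraliser of $\zeta$ is a central division algebra of degree $m/(p-1)$ over $\qq_p(\zeta)$, so it contains a uniformiser of $D$. The conjugation can therefore be done within $\mathbb S_m$. Thus $H^*(\mathbb S_m,\ff)_{red}$ is a graded subalgebra of $H^*(\langle\zeta\rangle,\ff)_{red}$, a polynomial ring in one variable. It has at most two homogeneous primes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{DM}]
Take $m=\infty$. Then $\DM(k/k;\ff_p)$ is the category of modules over $A=H\ff_p\wedge\Upsilon$. By \cite{Ho1}, $H\ff_p$ is the quotient of $\MGL$ by $p$ and a set of polynomial generators of $\laz$, which we choose to include the $v_i$. So $R_*(U')=0$ implies $A_{*,*}(U')=0$. By Proposition \ref{split}, the motive of a smooth projective variety is the sum of a compact Tate object and an object orthogonal to Tate objects on both sides. Such sums form a thick subcategory, so every compact object is one. As in part (1), it suffices to show that a non-zero compact Tate object $U$ generates the unit ideal.

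For this we use the exponential growth of weights, as Sparks \cite{Sp} did for $p=2$. By Theorem \ref{purity}, the homotopy of $A$ is a subquotient of an exterior algebra over $\ff_p$ on classes of degrees $\Sigma\one\{p^i-1\}$, $i\geq0$. Consider the $t$-structure on cellular $A$-modules generated by the $A\{b\}$. The algebra $\tau_{\leq0}A$ has homotopy $\ff_p$. The homotopy of $\tau_{\geq n}A$ lies in weights at least $p^{n-1}-1$.

Let $\xi:V\to A$ be the fibre of the coevaluation of $U$. The lowest homotopy group of $U$ shows that $U\otimes\tau_{\leq0}A\neq0$. So the coevaluation splits over $\tau_{\leq0}A$, and $\xi$ factors through $\tau_{\geq1}A$. Then $\xi^{\otimes n}$ factors through $\tau_{\geq n}A$. The weights of the cells of $V^{\otimes n}$ grow at most linearly in $n$. Hence $\xi^{\otimes n}=0$ for large $n$, and $A$ is a retract of $\op{Cone}(\xi^{\otimes n})\in\langle U\rangle$.
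\end{proof}

\section{Equivalent extensions}\label{s-ext}

Now $k$ is any field of characteristic zero. Recall that $E/k\stackrel{(p,m)}{\sim}F/k$ if the smooth projective models of the finitely generated subextensions of each field are isotropic over the other.

Let $P$ be a connected isotropic $E$-variety. If $X_{E(P)}$ is isotropic, then $K(p,m)_*(P\times X)\to K(p,m)_*(P)$ is surjective \cite[Section 3]{DV}, so $X$ is isotropic. It follows that $L/E$ is neutral if and only if all its finitely generated subextensions have isotropic models. In that case $\wt L/\wt E$ is neutral too.

\begin{lemma}\label{common}
If $E/k\stackrel{(p,m)}{\sim}F/k$, then $E$ and $F$ have a common extension over $k$ which is neutral over both.
\end{lemma}

\begin{proof}
Algebraic extensions of degree prime to $p$ are neutral. So we may assume that the absolute Galois groups of $E$ and $F$ are pro-$p$. Connected isotropic varieties over these fields are then geometrically connected. Let $k_E$ and $k_F$ be the algebraic closures of $k$ in $E$ and $F$.

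For a $k$-embedding $\sigma:k_F\to k_E$, let $L_\sigma$ be the field of fractions of $E\otimes_{k_F}F$. It is the union of the function fields of the varieties $P\times_{k_P,\sigma}E$, where $k(P)\subset F$ and $k_P$ is the field of constants of $P$. Call $\sigma$ {\it good} if $L_\sigma/E$ is neutral. Equivalently, every $k_F$-variety which is isotropic over $F$ becomes isotropic over $E$ via $\sigma$. The second description shows that goodness is a closed condition and is preserved by composition.

Good embeddings exist. Indeed, for each $P$, some component of $P_E$ is isotropic, and it has the form $P\times_{k_P,\sigma}E$. The embeddings of $k_P$ which arise in this way form an inverse system of finite non-empty sets.

Choose good $\sigma:k_F\to k_E$ and $\tau:k_E\to k_F$. As $k_E/k$ is algebraic, $\sigma\tau$ is an automorphism, so $\sigma$ is an isomorphism. Good automorphisms of $k_E$ form a closed submonoid of the profinite group $\op{Aut}(k_E/k)$, and so a subgroup. Hence $\sigma^{-1}=\tau(\sigma\tau)^{-1}$ is good. The field $L_\sigma=L_{\sigma^{-1}}$ is neutral over both $E$ and $F$.
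\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}(3)]
For a prime $\ell$, the object $\one/\ell$ belongs to $\fa_{(p,m),E}$, or to $\fb_{(p,m),E}$, exactly when $\ell\neq p$. So each of these ideals determines $p$. By Lemma \ref{test}, $Z_t$ belongs to none of the $\fa_{(p,n),F}$, and belongs to $\fb_{(p,m),E}$ exactly when $t\geq m/(p-1)$. This proves the first assertion and shows that $\fb_{(p,m),E}$ determines $m$.

Suppose that $E$ and $F$ are not equivalent. By symmetry, there is $k(P)\subset E$ such that $P_F$ is anisotropic. Then $P_+\in\fb_{(p,m),F}$. Over $E$ the unit is a retract of $P_+$, so $P_+\notin\fb_{(p,m),E}$.

Suppose that they are equivalent, and take a common extension $L$ as in Lemma \ref{common}. The functors $\ck_{\wt E}\to\ck_{\wt L}\leftarrow\ck_{\wt F}$ commute with the embeddings of $D^b(\cc)$. By part (1), they match the non-zero primes. Hence $\fb_{(p,m),E}=\fb_{(p,m),L}=\fb_{(p,m),F}$.
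\end{proof}

\begin{example}
Let $p=2$ and $m<\infty$. The cone of $\eta$ is a twist of the pointed $\pp^2$, and $\zeta=-1$ acts non-trivially on $(x)/(x^3)$ only for $m=1$. So $\eta$ is invertible at $\fb_{(2,1),E}$, but not at $\fb_{(2,m),E}$ for $m>1$. Over $\mathbb R$ there are $2^{2^{\aleph_0}}$ classes of extensions for each $m$ \cite[Section 8]{DV}. Thus every finite height contributes $2^{2^{\aleph_0}}$ points $\fb_{(2,m),E}$ to $\Spc(\SH^c(\mathbb R))$.\hfill$\triangle$
\end{example}

\end{document}
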